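# Pathwise estimates for effective dynamics without weak coupling: overdamped and underdamped Langevin processes on all time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that separation of time scales makes a reaction coordinate evolve like a diffusion, even when it is strongly coupled to the fast variables. The dynamics may be overdamped or underdamped, and the coordinate may be nonlinear. Suppose that umbrella windows of width $\ell$ relax in time $\tau$, and that the free energy varies slowly on the scale $\ell$. For a scalar coordinate we construct a one-dimensional diffusion which follows the projected trajectory up to any time $t$, with an error $\ell\log(t/\tau)$ in space and $\sqrt{\tau t}$ in time. The constants depend neither on the dimension nor on the barrier heights. For vectorial coordinates we prove an approximate Markov property, uniformly in time, and we show that all scaling limits are reversible diffusions.

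## 1 Introduction

A molecular system with potential $V:\mathbb R^n\to\mathbb R$ at inverse temperature $\beta$ is usually described by one of two diffusion processes. The first is the overdamped dynamics
$$dx=\big(-a\nabla V+\beta^{-1}\nabla\cdot a\big)(x)\,ds+\sqrt{2\beta^{-1}}\,\sigma(x)\,dW,\qquad a=\sigma\sigma^T.\tag{O}$$
The second is the underdamped dynamics
$$dq=p\,ds,\qquad dp=-\nabla V(q)\,ds-\gamma p\,ds+\sqrt{2\gamma\beta^{-1}}\,dW,\tag{U}$$
for which we write $x=(q,p)$ and set $a=\gamma^{-1}I$. Each preserves a Gibbs measure $\mu$, proportional to $e^{-\beta V}$ and to $e^{-\beta(V+|p|^2/2)}$ respectively.

When $n$ is large, one follows only a reaction coordinate $\xi:\mathbb R^n\to\mathbb R^m$, which is a function of the position. The non-Markovian process $\xi(x(s))$ is then replaced by a diffusion $z(s)$ in $\mathbb R^m$. Such a model is mainly used to predict transitions between metastable states, which occur on exponentially long time scales.

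For (O), Legoll and Lelièvre [12] defined $z(s)$ by averaging the Itô coefficients of $\xi(x(s))$ over the conditional measures $\mu_z=\mu(\cdot\mid\xi=z)$. This effective dynamics has been studied through its time marginals [8, 12], its eigenvalues [20, 23] and its trajectories [9, 13, 14, 16]. For nonlinear vectorial $\xi$, Lelièvre and Zhang [16] proved
$$\mathbf E\sup_{s\le t}|\xi(x(s))-z(s)|^2\le\frac{3t}{\beta\rho_0}\Big(\frac{27\kappa_1^2}{2\rho_0}+\frac{32\kappa_2^2}{\beta}\Big)e^{Lt}.\tag{1}$$
Here $\rho_0$ is the Poincaré constant of the measures $\mu_z$, which expresses the separation of time scales. The constants $\kappa_1,\kappa_2$ measure the dependence of the drift and the noise of $\xi$ on the fast variables, and $L$ comes from Lipschitz bounds on the effective coefficients. This estimate leaves three questions open.

1. **Is weak coupling necessary?** Take $\beta=1$, $a=I$ and
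$$V(x)=U(x_1)+\frac{x_2^2}{2\epsilon},\qquad \xi(x)=x_1+x_2.\tag{2}$$
As $\epsilon\to0$ the time scales separate, and $\xi(x(s))$ converges to a diffusion with diffusivity $1$. But $\kappa_1/\rho_0$ stays of order one, and conditional expectation gives the diffusivity $2$. A result without weak coupling therefore needs a different effective dynamics.
2. **What happens on the time scale of transitions?** Because of the factor $e^{Lt}$, (1) gives no information there.
3. **What happens for (U)?** The coarse-graining estimates of [8] concern time marginals and affine $\xi$. Hudson and Li [11] derive Mori–Zwanzig corrections for (O) with linear $\xi$, and they leave open both the error analysis and the extension to nonlinear $\xi$ and to (U). Blassel [4] shows that coarse-graining by conditional expectation does not commute with the overdamped limit.

For scalar $\xi$ we answer the three questions together. We keep the Poincaré inequality, imposed on level sets thickened to a width $\ell$, and we ask the free energy to vary slowly over that width. No coupling constant has to be small, and no Lipschitz bound on effective coefficients is assumed. We obtain a reversible diffusion $z$ and a random clock $\theta$ such that, for all $t\ge2\tau$,
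$$\sup_{s\le t}|\xi(x(s))-z(\theta(s))|\lesssim\ell\log(t/\tau),\qquad\sup_{s\le t}|\theta(s)-s|\lesssim\sqrt{\tau t}.$$
The relative error of the clock thus decreases with time. For vectorial $\xi$ our results are weaker: the approximate Markov property is quantitative, but the convergence to a diffusion comes without a rate.

The proof has three ingredients.

- **A harmonic coordinate.** Diffusion along the committor reproduces certain rates exactly [3, 17], and harmonic coordinates are a standard tool for random walks on strips [7]. A random clock appears in [14]. What has to be shown here is that the harmonic coordinate stays close to $\xi$ and that its clock stays close to real time.
- **An estimate of Saint-Venant type** (compare [22]). It says that every slowly evolving function is locally an affine function of the harmonic coordinate. It rests on a flux identity shared by (O) and (U). For (U) we also use a local form of the $L^2$ hypocoercivity argument of [1, 5, 6].
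- **An inequality for subsolutions**, derived from the positivity of the resolvent. It replaces the Harnack inequality, whose constant would depend on $n$.

Section 2 states the assumptions and results. Section 3 relates the assumptions to those of [16] and gives examples. Section 4 contains the preliminary estimates. Section 5 proves the results for scalar coordinates, and Section 6 those for vectorial coordinates. The hypocoercive estimate is proved in Appendix A.

## 2 Notations, assumptions, and main results

### 2.1 Notations

Throughout, $V,\xi,\sigma$ are smooth, $V\to\infty$ at infinity, $e^{-\beta V}$ is integrable, and $a$ is positive definite and bounded. The process starts from $x(0)\sim\mu$.

Let $\mathcal L$ be the generator in $L^2(\mu)$. The space $C_c^\infty$ is a core for $\mathcal L$; see [2, Section 3.2] for (O) and [10, Proposition 5.5] for (U). The time-reversed process has generator $\mathcal L^*$. It equals $\mathcal L$ for (O), and is obtained from $\mathcal L$ by $p\mapsto-p$ for (U).

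Define
$$\begin{aligned}
\Gamma(f_1,f_2)&=\beta^{-1}a\nabla f_1\cdot\nabla f_2,& g&=\xi&&\text{for (O)},\\
\Gamma(f_1,f_2)&=\gamma\beta^{-1}\nabla_pf_1\cdot\nabla_pf_2,& g&=\gamma^{-1}\nabla\xi\,p&&\text{for (U)}.
\end{aligned}$$
We write $\Gamma(f)=\Gamma(f,f)$ and $\mathcal E(f)=\int\Gamma(f)\,d\mu=-\langle f,\mathcal Lf\rangle_\mu$. The *flux* of $f$ is $\mathcal Jf=\Gamma(g,f)\in\mathbb R^m$. In both cases the matrix $\Gamma(g_i,g_j)$ equals $\Phi=\beta^{-1}\nabla\xi\,a\,\nabla\xi^T$.

Fix a width $\ell>0$ and let $\chi(z)=\prod_{i=1}^m(\pi\cosh z_i)^{-1}$. Put
$$\chi_z(x)=\ell^{-m}\chi\Big(\frac{\xi(x)-z}{\ell}\Big),\qquad Q(z)=\int\chi_z\,d\mu,\qquad d\mu^z=\frac{\chi_z\,d\mu}{Q(z)},\qquad\bar f(z)=\int f\,d\mu^z.$$
The *window* $\mu^z$ is the equilibrium measure of an umbrella sampling simulation centred at $z$. The probability density $Q$ is the law of $\xi$ smoothed at the scale $\ell$.

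### 2.2 Assumptions

**Assumption 1.** $\Phi\le D_0I$ for some constant $D_0>0$.

**Assumption 2.** There is $\rho>0$ such that, for all $z$ and all functions $f\in C_c^\infty(\mathbb R^n)$ of the position,
$$\operatorname{Var}_{\mu^z}(f)\le\frac1{\beta\rho}\int a\nabla f\cdot\nabla f\,d\mu^z.$$
In case (U), we also assume $\nabla^2(V-\beta^{-1}\log\chi_z)\ge-KI$ for some $K\ge0$ and all $z$.

The relaxation time of the windows is
$$\tau=\frac1\rho\quad\text{for (O)},\qquad\tau=\frac7\gamma+\frac6\rho\Big(1+\frac K{\gamma^2}+\frac{mD_0}{\gamma\ell^2}\Big)\quad\text{for (U)}.$$

**Assumption 3.** For some $\Theta\ge1$ and $\nu\ge0$,
$$D_0\tau\le\Theta\ell^2,\qquad Q(y)\le\Theta\,e^{\nu|y-z|/\ell}\,Q(z)\quad\text{for all }y,z.$$

The first condition says that $\ell$ is at least comparable to the distance travelled in time $\tau$. The second holds if $\xi$ has density $e^{-F}$, where $F$ is the sum of a function of oscillation at most $\log\Theta$ and a function of slope at most $\nu/\ell$. It puts no bound on the heights of the barriers.

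### 2.3 Main results

**Theorem 1.** *For every $\Theta\ge1$ there are $\nu_0>0$ and $C<\infty$, depending only on $\Theta$, with the following property. Let $x(s)$ solve (O) or (U), let $m=1$, and suppose that Assumptions 1–3 hold with $\nu\le\nu_0$. Then there is a smooth solution $h$ of $\mathcal Lh=0$ for which*
$$D(z)=\frac{\big(\int\mathcal Jh\,d\mu^z\big)^2}{\int\Gamma(h)\,d\mu^z}\qquad\text{satisfies}\qquad\frac{\ell^2}{C\tau}\le D(z)\le\int\Phi\,d\mu^z.\tag{3}$$
*On the probability space of $x$ there are a solution of*
$$dz=\frac{(QD)'}{Q}(z)\,ds+\sqrt{2D(z)}\,d\widetilde W\tag{4}$$
*and a continuous nondecreasing process $\theta$ with $\theta(0)=0$, such that for all $t,r\ge0$,*
$$\mathbf P\Big(\sup_{s\le t}|\xi(x(s))-z(\theta(s))|>r\ell\Big)\le C\Big(1+\frac t\tau\Big)e^{-r/C},\tag{5}$$
$$\mathbf E\sup_{s\le t}|\theta(s)-s|^2\le C\tau(\tau+t).\tag{6}$$

The diffusion (4) is reversible with respect to $Q$. The upper bound in (3) is the diffusivity given by conditional expectation, averaged over the window. Up to affine transformations, $h$ is unique in the growth class defined in Section 4.2.

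Let $T_b$ and $\widetilde T_b$ be the first times at which $\xi(x(s))\ge b$ and $z(s)\ge b$.

**Corollary 1.** *In the setting of Theorem 1, let $t\ge\tau$ and $0<\eta\le\frac12$. Put $\mathsf L=\log(t/(\tau\eta))$, $r=C\ell\mathsf L$ and $\delta=C\sqrt{\tau t/\eta}$, with $C=C(\Theta)$ large enough, and suppose $\delta\le t$. With probability at least $1-\eta$,*
$$\widetilde T_{b-r}\wedge t-\delta\le T_b\wedge t\le\widetilde T_{b+r}\wedge t+\delta\quad\text{for all }b\in\mathbb R,$$
$$\sup_{s\le t}|\xi(x(s))-z(s)|\le r+C\sqrt{D_0\,\delta\,\mathsf L}.$$

The next result concerns correlation times. For $\phi=-\mathcal Lf$ in the range of $\mathcal L$, let $\mathsf s(\phi)^2=\langle\phi,f\rangle_\mu$. This is the Green–Kubo integral $\int_0^\infty\mathbf E\,\phi(x(0))\phi(x(s))\,ds$, understood in the Abel sense. For a $Q$-centred function $\psi$, the corresponding quantity for (4) is
$$\tilde{\mathsf s}(\psi)^2=\int\frac1{Q(z)D(z)}\Big(\int_{-\infty}^zQ\psi\Big)^2dz.$$
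Define the relaxation times
$$t_k=\sup_{\dim E=k}\ \inf_{\phi\in E\setminus\{0\}}\frac{\mathsf s(\phi)^2}{\|\phi\|^2_{L^2(\mu)}},$$
and define $\tilde t_k$ in the same way for (4). For (O) and for (4), they are the inverses of the nonzero eigenvalues of minus the generator, in the min–max sense.

**Theorem 2.** *In the setting of Theorem 1, every $\phi$ in the range of $\mathcal L$ satisfies*
$$|\mathsf s(\phi)-\tilde{\mathsf s}(\bar\phi)|\le C\sqrt\tau\,\|\phi\|_{L^2(\mu)}.$$
*If (4) has a spectral gap, then $|\sqrt{t_k}-\sqrt{\tilde t_k}|\le C\sqrt\tau$ for all $k\ge1$.*

Thus a slow relaxation time $t_k$ is reproduced with relative error $O(\sqrt{\tau/t_k})$.

For general $m$, let $B:L^2(\mu)\to L^2(Q)$ be the map $Bf=\bar f$, and let $R=(1-T\mathcal L)^{-1}$. Then $BR^kB^*$ is the transition operator between two readings of $\xi$, made with resolution $\ell$ and separated by $k$ independent exponential times of mean $T$.

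**Theorem 3.** *Let $m\ge1$, and consider (O) or (U) under Assumptions 1 and 2.*

1. *For every $T\ge\tau$, the Markov operator $\mathcal K=BRB^*$ satisfies*
$$\sup_{k\ge1}\|BR^kB^*-\mathcal K^k\|_{L^2(Q)\to L^2(Q)}\le\tau/T.$$
2. *Take a sequence of such systems, of arbitrary dimensions $n$, with $m$ and $D_0$ fixed and $\ell\to0$. Suppose that $D_0\tau\le\Theta\ell^2$ and $Q(y)\le\Theta e^{L|y-z|}Q(z)$ for fixed $\Theta,L$, and that $Q$ converges weakly to a probability density $Q_\infty$. Then, along a subsequence, $\xi(x(\cdot))$ converges in law in $C([0,\infty),\mathbb R^m)$ to the stationary diffusion with Dirichlet form $\int D\nabla u\cdot\nabla u\,Q_\infty\,dz$. The matrix field $D$ is measurable and symmetric, and $cD_0I\le D\le D_0I$ with $c=c(m,\Theta,L)>0$.*

Part 1 is in the spirit of the error bounds for reversible Markov state models in [21]. Part 2 uses the compactness method of Murat and Tartar [19].

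**Remark 1.** If $x(0)$ has a density at most $M$ with respect to $\mu$, then (5) and (6) hold with an extra factor $M$. On bounded time intervals and at weak coupling, (1) can be smaller than our bounds. We do not know whether part 2 of Theorem 3 holds with a polynomial rate for $m\ge2$.

## 3 Separation of time scales

We first derive Assumption 2 from a Poincaré inequality on exact level sets. The argument is the two-scale decomposition of [15]. In this section $\Gamma$ denotes the expression for (O).

We will use that $\chi$ satisfies $\operatorname{Var}_\chi(k)\le4\int|\nabla k|^2\chi$. Indeed, for $m=1$ the function $\varphi(z)=\sinh(z/2)$ satisfies $\varphi''-\tanh(z)\,\varphi'\le-\varphi/4$ for $z>0$. This gives $\int(k-k(0))^2\chi\le4\int k'^2\chi$, and the inequality tensorizes.

Let $\xi$ be a submersion onto $\mathbb R^m$, and let $e^{-F}$ be its density under $\mu$. Let $b_i$ be the columns of $\beta^{-1}a\nabla\xi^T\Phi^{-1}$. The local mean force is $\mathsf f_i=\beta\nabla V\cdot b_i-\operatorname{div}b_i$, and $\nabla F(z)=\int\mathsf f\,d\mu_z$.

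**Proposition 1.** *Suppose that $\Lambda^{-1}D_0I\le\Phi\le D_0I$ and that, for all $z$ and $f$,*
$$\operatorname{Var}_{\mu_z}(f)\le\frac1{\rho_0}\int\Gamma(f)\,d\mu_z,\qquad\sum_i\operatorname{Var}_{\mu_z}(\mathsf f_i)\le\frac{\Lambda\rho_0}{D_0},\qquad|\nabla F|\le\frac1{2\ell}.$$
*Then the Poincaré inequality of Assumption 2 holds with $\rho^{-1}=\rho_0^{-1}+64\Lambda\ell^2/D_0$.*

*Proof.* Let $k(y)=\int f\,d\mu_y$. Since $b_i\cdot\nabla\xi_j=\delta_{ij}$, integration by parts gives
$$\partial_ik=\int b_i\cdot\nabla f\,d\mu_y-\operatorname{Cov}_{\mu_y}(f,\mathsf f_i).$$
Each of the two vectors on the right has squared norm at most $\Lambda D_0^{-1}\int\Gamma(f)\,d\mu_y$. Hence $|\nabla k|^2\le4\Lambda D_0^{-1}\int\Gamma(f)\,d\mu_y$.

The law of $\xi$ under $\mu^z$ is proportional to $e^{-F(y)}\chi((y-z)/\ell)$. Apply the Poincaré inequality of the rescaled $\chi$ to $(k-c)e^{-F/2}$, with $c$ chosen to make this function centred. The term containing $\nabla F$ is absorbed because $\ell|\nabla F|\le\frac12$. We find that the variance of $k$ under this law is at most $16\ell^2$ times the mean of $|\nabla k|^2$. The law of total variance concludes the proof. ∎

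The first hypothesis follows from Assumption 4 of [16]. For $a=I$ and $\xi=x_1$, the second follows from $\kappa_1^2/\rho_0^2\le\Lambda$, with $\kappa_1$ taken uniformly in $z$. The ratio which must be small in (1) only has to be bounded here.

In the following cases $\beta=1$, and $U$ is a confining potential with $U'$ and $U''$ bounded.

**Case 1 (strong coupling).** In example (2), $\rho_0$ and the variance of $\mathsf f=\frac12(U'(x_1)+x_2/\epsilon)$ are both of order $1/\epsilon$. Theorem 1 applies for small $\epsilon$, with $\ell=\sqrt\epsilon$ and $\tau=O(\epsilon)$.

By the Holley–Stroock perturbation lemma, it still applies after adding to $V$ any smooth function of bounded oscillation, however rough. Only $\Theta$ changes.

**Case 2 (fluctuating diffusivity).** Let $\xi=x_1$ and $a=\operatorname{diag}(a_1(x),\epsilon^{-1}I)$, with $a_1$ bounded above and below. Suppose that the $\mu_z$ satisfy a uniform Euclidean Poincaré inequality, and that $\partial_1V$ has bounded mean and variance under them.

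Again $\ell=\sqrt\epsilon$ and $\tau=O(\epsilon)$. The right side of (1) does not tend to zero in general, as noted in [16]. For fixed $t$ and $\eta$, Corollary 1 gives the error $O(\epsilon^{1/4}|\log\epsilon|^{1/2})$ without any time change.

**Case 3 (a rough channel at fixed friction).** Consider (U) with $\gamma=1$, $\xi=\epsilon q_1$ and
$$V(q)=U(\epsilon q_1)+\tfrac12\sum_{i\ge2}q_i^2+V_1(q),$$
where $V_1$ is bounded and its Hessian is bounded below. No periodicity is assumed.

Take $\ell=\epsilon$ and $D_0=\epsilon^2$. Tensorization and the Holley–Stroock lemma give $\rho\ge e^{-\operatorname{osc}V_1}/16$ for small $\epsilon$. Hence $\tau$ and $\Theta$ are bounded independently of $\epsilon$ and $n$, while $\nu=\epsilon\|U'\|_\infty$.

## 4 Preliminary estimates

### 4.1 Identities common to both dynamics

Write $[\phi](z)=\int\chi_z\phi\,d\mu$, so that $Q=[1]$ and $\int[\phi]\,dz=\int\phi\,d\mu$. To a function $f$ we associate the local energy, flux, variance and residual
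$$e_f=[\Gamma(f)],\qquad j_f=[\mathcal Jf],\qquad v_f(z)=[(f-\bar f(z))^2](z),\qquad r_f=[(\mathcal Lf)^2].$$

For $f\in C_c^\infty$ and smooth $\zeta$,
$$\int\zeta(\xi)\,\mathcal Lf\,d\mu=-\int\nabla\zeta(\xi)\cdot\mathcal Jf\,d\mu.$$
This is immediate for (O). For (U) it follows from $\mathcal L^*\zeta(\xi)=-\nabla\zeta(\xi)\cdot\nabla\xi\,p$ and a Gaussian integration by parts. Applying it to $f$ and to $f^2$ gives
$$\operatorname{div}j_f=[\mathcal Lf],\qquad\operatorname{div}[f\mathcal Jf]=e_f+[f\mathcal Lf].\tag{7}$$

The derivative $\partial_i\bar f$ is the covariance under $\mu^z$ of $f$ and $\ell^{-1}\tanh((\xi_i-z_i)/\ell)$. Together with Assumption 1, this gives
$$Q|\nabla\bar f|^2\le m\ell^{-2}v_f,\qquad|\mathcal Jf|^2\le D_0\Gamma(f).\tag{8}$$

**Lemma 1.** *Under Assumptions 1 and 2, every $f\in C_c^\infty$ satisfies*
$$v_f\le\tau e_f+\tau^2r_f.\tag{9}$$

For (O) this follows from Assumption 2. For (U) it is proved in Appendix A. Relations (7)–(9) extend to $\operatorname{Dom}(\mathcal L)$.

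By (9), the kernel of $\mathcal L$ consists of the constants, and so does that of $\mathcal L^*$. Hence $\mathcal L(C_c^\infty)$ is dense in the space of centred functions in $L^2(\mu)$.

**Lemma 2.** *Under Assumption 1, there is $C_m$, depending only on $m$, such that*
$$\mathbf P\Big(\sup_{s\le t}|\xi(x(s))-\xi(x(0))|\ge r\Big)\le C_m\,e^{-r^2/(C_mD_0t)}.$$

*Proof.* We use the forward–backward martingale method [18]. Let $\mathcal M$ and $\check{\mathcal M}$ be the martingale parts of $g$ along $x(s)$ and along $x(t-s)$. The brackets of their components grow at rate at most $2D_0$.

For (O), subtract the two Itô formulas. For (U), add them and use $(\mathcal L+\mathcal L^*)g=-2\nabla\xi\,p$. This yields
$$2\big(\xi(x(s))-\xi(x(0))\big)=\mathcal M_s\mp(\check{\mathcal M}_t-\check{\mathcal M}_{t-s}).$$
The exponential martingale inequality gives the result. ∎

### 4.2 The harmonic coordinate

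Until the end of Section 5, $m=1$ and Assumptions 1–3 hold. We rescale $\xi$ and time so that $\ell=\tau=1$, and then $D_0\le\Theta$. Set
$$\alpha=\frac1{4\sqrt\Theta},\qquad\omega_y(z)=e^{-\alpha|z-y|},$$
and assume $\nu\le\alpha/10$. The letter $C$ denotes constants depending only on $\Theta$.

For $\phi\ge0$ we have $|[\phi]'|\le[\phi]$. Moreover $\chi_z\ge1/C$ when $|\xi-z|\le1$. Therefore
$$[\phi](y)\le\int\omega_y[\phi]\,dz,\qquad\int\phi\,d\mu\le C\int[\phi\,\mathbf 1_{|\xi-z|\le1}](z)\,dz.\tag{10}$$
Taking $\phi=e^{|\xi-y|/2}\chi_y$ in the second inequality and using Assumption 3, we get
$$\int e^{|\xi-y|/2}\,d\mu^y\le C.\tag{11}$$

We also need a Hardy inequality. If $k(y)=0$ and $w=\omega_yQ^{\pm1}$, then
$$\int wk^2\le C\int wk'^2.\tag{12}$$
Indeed, $w(z')\le\Theta e^{-\alpha|z'-z|/2}w(z)$ whenever $z$ lies between $y$ and $z'$. So (12) follows from Young's convolution inequality.

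Let $\mathcal D$ be the closure of $C_c^\infty$ for the norm whose square is $\int\omega_0([f^2]+e_f+r_f)\,dz$, derivatives being taken in the sense of distributions. It contains $\operatorname{Dom}(\mathcal L)$, and in particular the constants. By (10), convergence in $\mathcal D$ implies locally uniform convergence of the quantities in (7)–(9). These relations therefore hold on $\mathcal D$.

We call a locally Lipschitz weight $\omega>0$ *admissible* if $|\omega'|\le\alpha\omega$ and $\omega/\omega_0$ is bounded. We write $\|f\|_\omega^2=\int\omega[f^2]\,dz$.

The following estimate says that energy is controlled by flux.

**Lemma 3.** *For $f\in\mathcal D$ and admissible $\omega$,*
$$\int\omega\,e_f\le\int\omega\,\big(4j_f^2/Q+5r_f\big).$$

*Proof.* Let $H=[f\mathcal Jf]-\bar fj_f$. By (8) and (9),
$$|H|\le\sqrt{\Theta v_fe_f}\le\sqrt\Theta\,(e_f+r_f).\tag{13}$$
By (7), $H'=e_f+[(f-\bar f(z))\mathcal Lf]-\bar f'j_f$. Hence
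$$e_f\le H'+\sqrt{v_f}\,\big(\sqrt{r_f}+|j_f|/\sqrt Q\big)\le H'+\tfrac14(e_f+r_f)+2\big(r_f+j_f^2/Q\big).$$
Multiply by $\omega$ and integrate. By (13),
$$\int\omega H'=-\int\omega'H\le\tfrac14\int\omega(e_f+r_f).$$
Absorbing the terms in $e_f$ gives the claim. ∎

Let $M(z)=\int_{-\infty}^zQ$.

**Lemma 4.** *There are smooth $h,u\in\mathcal D$ such that*
$$\mathcal Lh=0,\quad j_h=1,\qquad\mathcal Lu=1,\quad j_u=M.$$
*The function $S=[h\mathcal Jh]$ is a diffeomorphism of $\mathbb R$, and*
$$S'=e_h,\qquad\frac1{[\Phi]}\le S'\le\frac CQ,\qquad|S''|\le S',\qquad[(h-S(z))^2](z)\le\frac C{Q(z)}.\tag{14}$$

*Proof.* Let $\pi_y=\chi_y/Q(y)$ be the density of $\mu^y$. We have $\int\omega_0\chi_z\,dz\le Ce^{-\alpha|\xi|}$ and $\chi_y\le1$. So (11) gives
$$\|\pi_y\|_{\omega_0}^2\le Ce^{-\alpha|y|}/Q(y)\longrightarrow0\qquad\text{as }|y|\to\infty.$$

Put $\phi_k=\pi_{-k}-\pi_k$ for the construction of $h$, and $\phi_k=1-\pi_k$ for that of $u$. These functions are centred. Choose $f_k\in C_c^\infty$ with $\|\mathcal Lf_k-\phi_k\|_{L^2(\mu)}\le1/k$. By (7),
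$$j_{f_k}(z)=\int\Big(\int_{-\infty}^z\chi_y\,dy\Big)\mathcal Lf_k\,d\mu.$$
This is bounded by $3$. By (11) it converges pointwise to $1$, respectively to $M(z)$.

Since $\omega_0/Q$ is integrable, Lemma 3 applied to $f_k-f_l$ shows that the sequence is Cauchy for the seminorm given by $\int\omega_0(e_f+r_f)$. Subtract constants so that $\bar f_k(0)=0$. When $\bar f(0)=0$, relations (8), (9) and (12) give
$$\|f\|_{\omega_0}^2=\int\omega_0(v_f+Q\bar f^2)\le C\int\omega_0(e_f+r_f).$$
Thus $f_k$ converges in $\mathcal D$. The limits solve the stated equations. They are smooth because $\mathcal L$ is elliptic for (O) and satisfies Hörmander's condition for (U).

Next, (7) gives $S'=e_h$, and so $|S''|\le S'$. By (10) and Lemma 3,
$$e_h(y)\le4\int\omega_y/Q\le C/Q(y).$$
By Cauchy–Schwarz, $1=j_h^2\le[\Phi]e_h\le\Theta Qe_h$. Since $Q$ is integrable, $1/Q$ has infinite integral on both half-lines, so $S$ is onto.

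Finally, (13) gives $|S-\bar h|\le\sqrt\Theta\,e_h$, and (9) gives $v_h\le e_h$. These imply the last bound in (14). ∎

With this $h$, the diffusivity in (3) is $D=1/(QS')$, and (14) proves the bounds in (3). By Lemma 3, every harmonic $f\in\mathcal D$ differs from $j_fh$ by a constant, where $j_f$ is constant by (7). The next lemma is a quantitative form of this fact.

**Lemma 5.** *Let $f\in\mathcal D$, $y\in\mathbb R$ and $f^y=f-j_f(y)h$. Then*
$$e_{f^y}(y)+v_{f^y}(y)\le C\int\omega_y\,r_f.$$

*Proof.* The flux of $f^y$ vanishes at $y$. Its derivative is $[\mathcal Lf]$, and $[\mathcal Lf]^2\le Qr_f$. So (12) gives $\int\omega_yj_{f^y}^2/Q\le C\int\omega_yr_f$. Now apply Lemma 3, (10) and (9). ∎

### 4.3 The harmonic coordinate is close to $\xi$

Define the corrected reaction coordinate $\hat\xi=S^{-1}\circ h$. The variance bound in (14) is not enough to compare $\hat\xi$ with $\xi$, because $S$ is almost flat across a deep well. We need exponential tails. They come from the following inequality for subsolutions.

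**Lemma 6.** *Let $c\in\mathbb R$, and let $\psi$ be $(h-c)_+$ or $(c-h)_+$. For admissible $\omega$,*
$$\int\omega\,[\mathbf 1_{\psi>0}\Gamma(h)]\le\tfrac1{16}\|\psi\|_\omega^2,\qquad\int\omega\,v_\psi\le\tfrac14\|\psi\|_\omega^2.$$

*Proof.* For smooth $G$ with bounded $G''$, the first identity in (7) and approximation in $\mathcal D$ give
$$[G'(h)\mathcal Jh]'=[G''(h)\Gamma(h)].$$
Integrate against $\omega$, and let $G'(h)\to\pm\psi$ and $G''(h)\to\mathbf 1_{\psi>0}$. By (8),
$$\int\omega[\mathbf 1_{\psi>0}\Gamma(h)]\le\alpha\sqrt\Theta\,\|\psi\|_\omega\Big(\int\omega[\mathbf 1_{\psi>0}\Gamma(h)]\Big)^{1/2}.$$
This proves the first inequality.

In the same way, the second identity in (7) and Young's inequality give
$$\int\omega\big(e_\varphi+2[\varphi\mathcal L\varphi]\big)\le\tfrac1{16}\|\varphi\|_\omega^2\qquad\text{for all }\varphi\in\mathcal D.\tag{15}$$
In particular, $(1-\mathcal L)^{-1}$ is continuous from the norm $\|\cdot\|_{\omega_0}$ to the norm of $\mathcal D$.

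Write $\psi=f_+$ with $f=\pm(h-c)$, and take $f_k\in C_c^\infty$ converging to $f$ in $\mathcal D$. Define
$$\varphi_k=(1-\mathcal L)^{-1}(f_k-\mathcal Lf_k)_+.$$
The resolvent preserves positivity, so $\varphi_k\ge\max(f_k,0)$. Since $(f_k-\mathcal Lf_k)_+\to\psi$ for $\|\cdot\|_{\omega_0}$, the sequence $\varphi_k$ converges in $\mathcal D$. Its limit satisfies
$$\varphi\ge\psi\ge0,\qquad\mathcal L\varphi=\varphi-\psi.$$

Consequently $\varphi\mathcal L\varphi\ge(\mathcal L\varphi)^2$, and (15) gives
$$\int\omega(e_\varphi+2r_\varphi)\le\tfrac1{16}\|\varphi\|_\omega^2.$$
Thus $\|\varphi-\psi\|_\omega^2\le\frac1{32}\|\varphi\|_\omega^2$, which implies $\|\varphi\|_\omega^2\le2\|\psi\|_\omega^2$. By (9),
$$v_\psi\le2v_\varphi+2r_\varphi\le2e_\varphi+4r_\varphi.$$
Integrating against $\omega$ proves the second inequality. ∎

**Lemma 7.** *There is $\nu_0=\nu_0(\Theta)>0$ such that, if $\nu\le\nu_0$, then*
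$$\int e^{\alpha|\hat\xi-z|/2}\big(1+Q(z)^2\Gamma(h)\big)\,d\mu^z\le C\quad\text{for all }z,\tag{16}$$
$$\int e^{\alpha|\hat\xi-\xi|/4}\big(1+\Gamma(\hat\xi)\big)\,d\mu\le C.\tag{17}$$

*Proof.* Fix $y$ and let $\psi=(S(y)-h)_+$, so that $\{\psi>0\}=\{\hat\xi<y\}$.

Let $k_0\ge1$ and suppose $\nu k_0\le1$. For $z\ge y+k_0$, the bound $S'\ge1/(\Theta Q)$ and Assumption 3 give
$$S(z)-S(y)\ge\frac{k_0}{3\Theta^2Q(z)}.$$
By (14) and Chebyshev's inequality, $\mu^z(\psi>0)\le C/k_0^2$. Choose $k_0=k_0(\Theta)$ to make this at most $\frac12$, and set $\nu_0=\min(\alpha/10,1/k_0)$. Cauchy–Schwarz then gives
$$v_\psi(z)\ge\tfrac12[\psi^2](z)\qquad\text{for }z\ge y+k_0.$$

Combining this with the second inequality of Lemma 6, we obtain
$$\int_{y+k_0}^\infty\omega[\psi^2]\le\int_{-\infty}^{y+k_0}\omega[\psi^2].$$
Take $\omega(z)=\min(e^{\alpha(z-y)},e^{\alpha(N-z)})$ and let $N\to\infty$. By (14) and Assumption 3,
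$$[\psi^2](z)\le C(1+|z-y|)^2e^{3\nu|z-y|}/Q(y).$$
So the right side stays below $C/Q(y)$. Using also the first inequality of Lemma 6, we get
$$\int_{\mathbb R}e^{\alpha(z-y)}\big[\psi^2+\mathbf 1_{\hat\xi<y}\Gamma(h)\big](z)\,dz\le\frac C{Q(y)}.$$

By (10), the bracket at any point $z$ is at most $Ce^{-\alpha(z-y)}/Q(y)$. On $\{\hat\xi<y-1\}$ we have $\psi\ge1/(CQ(y))$. Taking $y=z-k$ with $k\ge0$, we conclude that
$$\int\mathbf 1_{\hat\xi<z-k-1}\big(1+Q(z)^2\Gamma(h)\big)\,d\mu^z\le Ce^{-(\alpha-\nu)k}.$$
The upper tail is treated symmetrically, and the region $|\hat\xi-z|\le1$ is covered by $e_h\le C/Q$. This proves (16).

On $\{|\xi-z|\le1\}$ we have
$$\Gamma(\hat\xi)=\Gamma(h)/S'(\hat\xi)^2\le Ce^{2\nu|\hat\xi-z|}Q(z)^2\Gamma(h).$$
Since $2\nu\le\alpha/4$, (17) follows from (16) and the second inequality in (10). ∎

## 5 Pathwise estimates: proofs of Theorems 1 and 2

We write $\xi_s=\xi(x(s))$ and $\hat\xi_s=\hat\xi(x(s))$, and we assume $\nu\le\nu_0$.

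*Proof of Theorem 1.* Define the clock by
$$\theta(t)=\int_0^t\frac{\Gamma(\hat\xi)(x(s))}{D(\hat\xi_s)}\,ds.$$

**Step 1: the clock error.** Let $G$ be defined, up to a constant, by $G'\circ S=M$. Then
$$\mathcal LG(h)=G''(h)\Gamma(h)=\Gamma(\hat\xi)/D(\hat\xi).$$
With $\Psi=G(h)-u$, Itô's formula gives
$$\theta(t)-t=\Psi(x(t))-\Psi(x(0))-\mathcal M_t,\qquad d\langle\mathcal M\rangle_t=2\Gamma(\Psi)(x(t))\,dt.\tag{18}$$

Although $G(h)$ and $u$ can both be exponentially large, their difference is well behaved. We claim that
$$e_\Psi(y)+v_\Psi(y)\le CQ(y)\qquad\text{for all }y.\tag{19}$$
To prove this, set
$$G_y(w)=G(w)-G(S(y))-M(y)(w-S(y)).$$
Up to an additive constant, $\Psi=G_y(h)-u^y$, where $u^y=u-M(y)h$. Since $r_u=Q$, Lemma 5 gives $e_{u^y}(y)+v_{u^y}(y)\le CQ(y)$.

For the other term, let $d=|\hat\xi-y|$. Assumption 3 and (14) give
$$|G_y'(h)|=|M(\hat\xi)-M(y)|\le Cde^{\nu d}Q(y),\qquad|h-S(y)|\le Cde^{\nu d}/Q(y).$$
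Since $G'$ is monotone, $|G_y(h)|\le Cd^2e^{2\nu d}$. As $4\nu<\alpha/2$, (16) yields
$$\big[G_y(h)^2+G_y'(h)^2\Gamma(h)\big](y)\le CQ(y).$$
This proves (19).

Integrating (19) gives $\int\Gamma(\Psi)\,d\mu\le C$. By (8), it also gives $|\bar\Psi'|\le C$. By (10), therefore,
$$\int(\Psi-\bar\Psi(\xi))^2\,d\mu\le C\int(v_\Psi+Q)\,dy\le C.$$

Now evaluate (18) at integer times $k\le t+1$. Stationarity, Lemma 2 and Doob's inequality give
$$\mathbf E\max_{k\le t+1}|\theta(k)-k|^2\le C(t+2)\|\Psi-\bar\Psi(\xi)\|_{L^2(\mu)}^2+C\,\mathbf E\sup_{s\le t+1}|\xi_s-\xi_0|^2+C\,\mathbf E\langle\mathcal M\rangle_{t+1}\le C(1+t).$$
Since $\theta$ is nondecreasing, $\sup_{s\le t}|\theta(s)-s|$ exceeds $\max_{k\le t+1}|\theta(k)-k|$ by at most $1$. This proves (6). It also shows that $\theta(t)\to\infty$ almost surely.

**Step 2: the effective dynamics.** Since $h$ is harmonic,
$$d\hat\xi_s=-\frac{S''}{S'}(\hat\xi_s)\,\Gamma(\hat\xi)(x(s))\,ds+d\mathcal N_s,\qquad d\langle\mathcal N\rangle_s=2\Gamma(\hat\xi)(x(s))\,ds.\tag{20}$$
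In particular, $\hat\xi_s$ is constant on every interval on which $\theta$ is constant. Hence there is a continuous process $z$ with $z(\theta(s))=\hat\xi_s$ for all $s$.

In the time-changed filtration, $z$ has drift $-DS''/S'=(QD)'/Q$ and bracket rate $2D(z)$. By Lévy's theorem it solves (4). The coefficients of (4) are smooth and bounded, so this equation is well posed.

**Step 3: the spatial error.** Let $\kappa=\alpha/4$ and $k\ge1$. Let $T$ be the first time at which $|\xi_s-\xi_0|\ge k$ or $|\hat\xi_s-\xi_0|\ge2k$, truncated at time $1$.

Apply Itô's formula to $\cosh(\kappa(\hat\xi_s-\xi_0))$. By (20) and $|S''|\le S'$, its drift before $T$ is at most
$$e^{\kappa k}e^{\kappa|\hat\xi_s-\xi_s|}\,\Gamma(\hat\xi)(x(s)).$$
Localization, stationarity and (17) give
$$\mathbf E\cosh(\kappa(\hat\xi_T-\xi_0))\le Ce^{\kappa k}.$$
Therefore $\mathbf P(|\hat\xi_T-\xi_0|\ge2k)\le Ce^{-\kappa k}$. Together with Lemma 2, this yields
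$$\mathbf P\Big(\sup_{s\le1}|\hat\xi_s-\xi_s|>3k\Big)\le Ce^{-k/C}.$$
Stationarity and a union bound over unit time intervals prove (5). ∎

*Proof of Corollary 1.* We return to the original units. By (5) and (6), outside an event of probability $2\eta/3$, both $|\xi_s-z(\theta(s))|\le r$ and $|\theta(s)-s|\le\delta$ hold on $[0,2t]$. On this event every $s\le t$ equals $\theta(s')$ for some $s'\le2t$ with $|s'-s|\le\delta$.

If $T_b\le t$, then $z(\theta(T_b))\ge b-r$, so $\widetilde T_{b-r}\le T_b+\delta$. If $\widetilde T_{b+r}\le t$, write it as $\theta(s')$. Then $\xi_{s'}\ge b$, so $T_b\le\widetilde T_{b+r}+\delta$. This proves the first assertion.

For the second, note that $|z(s)-\xi_s|\le r+|\xi_{s'}-\xi_s|$. Apply Lemma 2 on $O(t/\delta)$ intervals of length $2\delta$, and use $\delta\ge\tau$. Outside a further event of probability $\eta/3$, we get $|\xi_{s'}-\xi_s|\le C\sqrt{D_0\delta\mathsf L}$. ∎

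*Proof of Theorem 2.* We work again with $\ell=\tau=1$. Let $\phi=-\mathcal Lf$. By (7), $j_f(y)=-\int_{-\infty}^yQ\bar\phi$. Therefore
$$\mathsf s(\phi)^2=\int e_f\,dy,\qquad\tilde{\mathsf s}(\bar\phi)^2=\int j_f^2e_h\,dy.$$
The triangle inequality and Lemma 5 give
$$\Big|\sqrt{e_f(y)}-|j_f(y)|\sqrt{e_h(y)}\Big|^2\le e_{f^y}(y)\le C\int\omega_yr_f.$$
The integral of the right side over $y$ is at most $C\|\phi\|_{L^2(\mu)}^2$. This proves the first assertion.

For the second, let $\widetilde{\mathcal L}$ be the generator of (4). Set $Y=(-\widetilde{\mathcal L})^{-1/2}$ on centred functions, and let $s_k$ denote singular values in the min–max sense. We have $\tilde{\mathsf s}(\bar\phi)=\|YB\phi\|$, and the range of $\mathcal L$ is dense among centred functions. So the first assertion gives
$$|\sqrt{t_k}-s_k(YB)|\le C.$$

Moreover $s_k(YB)=s_k(B^*Y)$, where $B^*\varphi=\int\chi_z\varphi(z)\,dz$. The Poincaré inequality for $\chi$ and the bound $D\ge1/C$ give
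$$0\le\|\varphi\|_{L^2(Q)}^2-\|B^*\varphi\|_{L^2(\mu)}^2\le4\int\varphi'^2Q\le C\int D\varphi'^2Q.$$
For $\varphi=Y\psi$ the last integral equals $\|\psi\|_{L^2(Q)}^2$. Hence $|s_k(B^*Y)-s_k(Y)|\le C$. Since $s_k(Y)=\sqrt{\tilde t_k}$, the proof is complete. ∎

## 6 Vectorial reaction coordinates: proof of Theorem 3

*Proof of part 1.* Let $P=I-B^*B$. Then $\langle f,Pf\rangle_\mu=\int v_f\,dz\ge0$. We have
$$\|f\|^2-\|Rf\|^2=2T\mathcal E(Rf)+T^2\|\mathcal LRf\|^2.$$
Integrating (9) over $z$ and using $T\ge\tau$, we obtain
$$\|P^{1/2}Rf\|^2\le\frac\tau T\big(\|f\|^2-\|Rf\|^2\big).\tag{21}$$
By time reversal, the same holds for $R^*$.

Now use the telescoping identity
$$BR^kB^*-\mathcal K^k=\sum_{i=1}^{k-1}BR^i\,P\,RB^*\mathcal K^{k-1-i}.$$
By (21),
$$\sum_{i\ge1}\|P^{1/2}(R^*)^iB^*\psi\|^2\le\frac\tau T\|\psi\|^2.$$
Since $B$ and $B^*$ are contractions, (21) also gives
$$\sum_{i\ge0}\|P^{1/2}RB^*\mathcal K^i\phi\|^2\le\frac\tau T\sum_{i\ge0}\big(\|\mathcal K^i\phi\|^2-\|\mathcal K^{i+1}\phi\|^2\big)\le\frac\tau T\|\phi\|^2.$$
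Cauchy–Schwarz completes the proof. ∎

*Proof of part 2.* We omit the index of the sequence. The densities $Q$ are locally bounded above and below, uniformly along the sequence. By comparison with averages over unit balls, $Q_\infty\le C'Q$ holds eventually on each compact set, with $C'=C'(m,\Theta,L)$.

**Step 1: limits of resolvents.** Fix a countable $\mathbb Q$-vector space $\mathcal C\subset C_c^\infty(\mathbb R^m)$ which is dense in $L^2(Q_\infty)$. For $\phi\in\mathcal C$, let $f=(1-\mathcal L)^{-1}\phi(\xi)$. Then $\|f\|_\infty$, $\|\mathcal Lf\|_\infty$ and $\int e_f$ are bounded.

Since $\tau\to0$, (9) gives $\int v_f\to0$. By (8) and (9),
$$D_0Q|\nabla\bar f|^2\le m\Theta(e_f+\tau r_f),\qquad|j_f|^2\le D_0Qe_f.\tag{22}$$
Pass to a subsequence along which, for all $\phi\in\mathcal C$, we have $\bar f\to u_\phi$ strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$, and $j_f\to j_\phi$ weakly in $L^2_{\rm loc}$.

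Inside the brackets $[f-\phi(\xi)]$, $[f(f-\phi(\xi))]$ and $[f\mathcal Jf]$, we may replace the undifferentiated $f$ by $\bar f(z)$ and $\phi(\xi)$ by $\phi(z)$. The error tends to zero in $L^1(dz)$. So (7) gives, in the sense of distributions,
$$\operatorname{div}j_\phi=Q_\infty(u_\phi-\phi),\qquad e_f\longrightarrow\operatorname{div}(u_\phi j_\phi)-Q_\infty u_\phi(u_\phi-\phi)=\nabla u_\phi\cdot j_\phi.$$
By weak lower semicontinuity in (22), almost everywhere,
$$cD_0Q_\infty|\nabla u_\phi|^2\le\nabla u_\phi\cdot j_\phi,\qquad|j_\phi|^2\le D_0Q_\infty\,\nabla u_\phi\cdot j_\phi.\tag{23}$$
In particular $u_\phi\in H^1(Q_\infty)$.

**Step 2: the limit is local.** By (23), $|j_\phi|\le D_0Q_\infty|\nabla u_\phi|$, and both $j_\phi$ and $u_\phi$ are linear in $\phi$. Hence $j_\phi=Q_\infty D\nabla u_\phi$, for a measurable linear map $D(z)$ defined on the span of the vectors $\nabla u_\phi(z)$.

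Let $\mathcal H$ be the closure of $\{u_\phi\}$ in $H^1(Q_\infty)$. The form
$$\mathcal B(u_1,u_2)=\int(u_1u_2+D\nabla u_1\cdot\nabla u_2)\,Q_\infty$$
is bounded on $\mathcal H\times H^1(Q_\infty)$ and coercive on $\mathcal H$. It satisfies $\mathcal B(u_\phi,u_2)=\int\phi u_2Q_\infty$.

Given $u_2\in H^1(Q_\infty)$, the Lax–Milgram theorem provides $u_3\in\mathcal H$ with $\mathcal B(\cdot,u_2-u_3)=0$ on $\mathcal H$. Then $u_2-u_3$ is orthogonal to $\mathcal C$, so $u_2=u_3$. Thus $\mathcal H=H^1(Q_\infty)$, and $D(z)$ is defined on all of $\mathbb R^m$ for almost every $z$.

By time reversal, $\langle\phi_1(\xi),(1-\mathcal L)^{-1}\phi_2(\xi)\rangle_\mu$ is symmetric in $\phi_1,\phi_2$. Its limit is $\mathcal B(u_{\phi_1},u_{\phi_2})$, so $\mathcal B$ is symmetric. We may therefore replace $D$ by its symmetric part, and (23) gives the stated bounds. If $\mathcal L_\infty$ is the associated generator, then $u_\phi=(1-\mathcal L_\infty)^{-1}\phi$. These functions form a core for $\mathcal L_\infty$.

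**Step 3: convergence of the processes.** The laws of $\xi(x(\cdot))$ are tight by Lemma 2 and stationarity. Every limit $z(\cdot)$ is stationary with marginal $Q_\infty$. The process
$$f(x(t))-\int_0^t(f-\phi(\xi))(x(s))\,ds$$
is a martingale. Moreover, for every $k\in C_c(\mathbb R^m)$,
$$\|f-k(\xi)\|_{L^2(\mu)}\longrightarrow\|u_\phi-k\|_{L^2(Q_\infty)}.$$
Approximating $u_\phi$ by such $k$ and using stationarity, we find that
$$u_\phi(z(t))-\int_0^t\mathcal L_\infty u_\phi(z(s))\,ds$$
is a martingale.

This property extends from the core to $\operatorname{Dom}(\mathcal L_\infty)$. Applied to $e^{(t-s)\mathcal L_\infty}u_\phi$, it identifies $z$ as the stationary Markov process generated by $\mathcal L_\infty$. ∎

## Appendix A. Proof of Lemma 1 for the underdamped dynamics

Rescaling $q$ and $p$ by $\sqrt\beta$ leaves $D_0,\rho,K,\gamma$ unchanged, so we may take $\beta=1$. Fix $z$. All norms and inner products below are those of $L^2(\mu^z)$. Put
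$$V_z=V-\log\chi_z,\qquad L_z=\Delta_q-\nabla V_z\cdot\nabla_q,\qquad\lambda=\rho\gamma,\qquad b^2=m\gamma D_0/\ell^2.$$
By Assumption 2, $L_z$ has spectral gap at least $\lambda$. By Assumption 1, $|\nabla\log\chi_z|\le b$.

Subtract a constant from $f$ so that $\int f\,d\mu^z=0$. Let $f_0(q)$ be the average of $f$ over $p$, and let $d=\|\nabla_pf\|$. The Gaussian Poincaré inequality gives
$$\|f\|^2\le\|f_0\|^2+d^2.$$

For $\varphi\in C_c^\infty(\mathbb R^n)$, the spectral gap and Bochner's identity give
$$\|\nabla\varphi\|^2\le\lambda^{-1}\|L_z\varphi\|^2,\qquad\|\nabla^2\varphi\|^2\le(1+K/\lambda)\|L_z\varphi\|^2.\tag{24}$$

Decompose the generator as
$$\mathcal L=\mathcal A_z-\nabla\log\chi_z\cdot\nabla_p+\gamma(\Delta_p-p\cdot\nabla_p),\qquad\mathcal A_z=p\cdot\nabla_q-\nabla V_z\cdot\nabla_p.$$
The operator $\mathcal A_z$ is antisymmetric in $L^2(\mu^z)$, and
$$\mathcal A_z(p\cdot\nabla\varphi)=L_z\varphi+(p\cdot\nabla^2\varphi\,p-\Delta\varphi).$$
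Test $\mathcal Lf$ against $p\cdot\nabla\varphi$ and integrate by parts. This gives
$$-\langle f_0,L_z\varphi\rangle=\langle\mathcal Lf,p\cdot\nabla\varphi\rangle+\langle\nabla_pf,\nabla^2\varphi\,p\rangle+\langle\nabla\log\chi_z\cdot\nabla_pf,p\cdot\nabla\varphi\rangle+\gamma\langle\nabla_pf,\nabla\varphi\rangle.$$
Here $\|p\cdot\nabla\varphi\|=\|\nabla\varphi\|$ and $\|\nabla^2\varphi\,p\|=\|\nabla^2\varphi\|$, with the Frobenius norm on the Hessian.

The operator $L_z$ is essentially self-adjoint on $C_c^\infty$ and has a spectral gap. So we can choose a sequence of $\varphi$ with $-L_z\varphi\to f_0$. By (24),
$$\|f_0\|\le\lambda^{-1/2}\|\mathcal Lf\|+d\Big(\sqrt{1+K/\lambda}+(b+\gamma)\lambda^{-1/2}\Big).$$
Consequently
$$\|f\|^2\le\frac2\lambda\|\mathcal Lf\|^2+\Big(7+\frac{6(K+b^2+\gamma^2)}\lambda\Big)d^2.$$
Since $\gamma d^2=\int\Gamma(f)\,d\mu^z$, the last term equals $\tau\int\Gamma(f)\,d\mu^z$. Also $2/\lambda\le\tau^2$, because $\tau\ge7/\gamma+6/\rho$. Multiplying by $Q(z)$ gives (9). ∎

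## References

1. D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, *Variational methods for the kinetic Fokker–Planck equation*, Anal. PDE 17 (2024).
2. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
3. A. M. Berezhkovskii and A. Szabo, *Diffusion along the splitting/commitment probability reaction coordinate*, J. Phys. Chem. B 117 (2013).
4. N. Blassel, *Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity*, arXiv:2602.16924.
5. Y. Cao, J. Lu and L. Wang, *On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics*, Arch. Ration. Mech. Anal. 247 (2023).
6. J. Dolbeault, C. Mouhot and C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).
7. D. Dolgopyat and I. Goldsheid, *Constructive approach to limit theorems for recurrent diffusive random walks on a strip*, arXiv:2008.11072.
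8. M. H. Duong, A. Lamacz, M. A. Peletier, A. Schlichting and U. Sharma, *Quantification of coarse-graining error in Langevin and overdamped Langevin dynamics*, Nonlinearity 31 (2018).
9. C. Hartmann, L. Neureither and U. Sharma, *Coarse graining of nonreversible stochastic differential equations: quantitative results and connections to averaging*, SIAM J. Math. Anal. 52 (2020).
10. B. Helffer and F. Nier, *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*, Lecture Notes in Math. 1862, Springer, 2005.
11. T. Hudson and X. H. Li, *Coarse-graining of overdamped Langevin dynamics via the Mori–Zwanzig formalism*, Multiscale Model. Simul. 18 (2020).
12. F. Legoll and T. Lelièvre, *Effective dynamics using conditional expectations*, Nonlinearity 23 (2010).
13. F. Legoll, T. Lelièvre and S. Olla, *Pathwise estimates for an effective dynamics*, Stoch. Process. Appl. 127 (2017).
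14. F. Legoll, T. Lelièvre and U. Sharma, *Effective dynamics for non-reversible stochastic differential equations: a quantitative study*, Nonlinearity 32 (2019).
15. T. Lelièvre, *A general two-scale criteria for logarithmic Sobolev inequalities*, J. Funct. Anal. 256 (2009).
16. T. Lelièvre and W. Zhang, *Pathwise estimates for effective dynamics: the case of nonlinear vectorial reaction coordinates*, Multiscale Model. Simul. 17 (2019).
17. J. Lu and E. Vanden-Eijnden, *Exact dynamical coarse-graining without time-scale separation*, J. Chem. Phys. 141 (2014).
18. T. J. Lyons and T. S. Zhang, *Decomposition of Dirichlet processes and its application*, Ann. Probab. 22 (1994).
19. F. Murat and L. Tartar, *H-convergence*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997.
20. F. Nüske, P. Koltai, L. Boninsegna and C. Clementi, *Spectral properties of effective dynamics from conditional expectations*, Entropy 23 (2021).
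21. M. Sarich, F. Noé and Ch. Schütte, *On the approximation quality of Markov state models*, Multiscale Model. Simul. 8 (2010).
22. R. A. Toupin, *Saint-Venant's principle*, Arch. Ration. Mech. Anal. 18 (1965).
23. W. Zhang, C. Hartmann and Ch. Schütte, *Effective dynamics along given reaction coordinates, and reaction rate theory*, Faraday Discuss. 195 (2016).
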